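\documentclass[reqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\W{{\cal W}}
\def\F{{\cal F}}
\def\one{{\bf 1}}
\def\eps{\varepsilon}
\def\Drd{D^{\rm rd}}
\def\Dex{D^{\rm ex}}

\begin{document}

\title{\sf Two-dimensional Poisson trees and the Brownian web:\\
sharp exponents for convergence in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract}
The two-dimensional \emph{Poisson tree} is a system of coalescing random walks built from a planar Poisson process. Ferrari, Fontes and Wu showed that its diffusive rescaling by $\delta$ converges weakly to the \emph{Brownian web}. We show that the convergence holds in total variation down to a mesoscopic scale, and we determine that scale. Start a path at each point of an $\eps\times\eps^2$ grid in the unit square, with $\eps=\delta^\kappa$, and record the cell in which each path lies at each grid time. The total variation distance between the records of the tree and of the web is $\delta^{2+o(1)}\eps^{-7/2}$ if $\kappa<4/7$, and tends to one if $\kappa>4/7$. If exact positions are recorded, the distance is $\delta^{2+o(1)}\eps^{-5}$ and the threshold is $\kappa=2/5$. We deduce polynomial rates for the convergence of the whole tree in the Hausdorff metric on sets of paths.

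\paragraph{Keywords and phrases}
Brownian web, Poisson tree, total variation, local limit theorem, rate of convergence

\paragraph{2020 Mathematics Subject Classification} 60K35, 60F17

\section{Introduction and results}

\paragraph{The two-dimensional Poisson tree}
Fix $\lambda,r>0$ and a Poisson process $S$ of intensity $\lambda$ in $\R^2$. The second coordinate is time. The \emph{mother} $\alpha(z)$ of $z=(z_1,z_2)\in\R^2$ is the earliest point of $S$ in $[z_1-r,z_1+r]\times(z_2,\infty)$. Joining each point of $S$ to its mother gives the Poisson tree of Ferrari, Landim and Thorisson \cite{FLT}. Let $\xi^z(t)$, $t\ge z_2$, be the right-continuous step function through $z,\alpha(z),\alpha^2(z),\dots$, and let $X(\lambda,r)$ be the set of linear interpolations of the walks $\xi^s$, $s\in S$.

Put $\lambda_0=\sqrt3/6$ and $r_0=\sqrt3$. We write $X_\delta$ and $\xi^z_\delta$ for the tree and the walks with parameters $(\lambda_0\delta^{-3},r_0\delta)$. In law, they are the images of $X_1$ and its walks under $(x,t)\mapsto(\delta x,\delta^2t)$. Each $\xi_\delta^z$ has variance one per unit time.

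\paragraph{Brownian web}
For a path $f$ with starting time $t_f$, let $\hat f(t)=f(t\vee t_f)$. Define
\begin{equation}\label{metric}
d(f,g)=\sup_t\,\omega(t)\,|\tanh\hat f(t)-\tanh\hat g(t)|\ \vee\ |\tanh t_f-\tanh t_g|.
\end{equation}
The weight used in \cite{FINR,FFW} is $\omega(t)=(1+|t|)^{-1}$. We shall also use $\omega(t)=e^{-|t|}$, which defines the same topology and gives less importance to remote times. Let $({\cal H},d_{\cal H})$ be the space of compact sets of continuous paths, with the Hausdorff metric induced by $d$; positions and starting times may be infinite. We identify $X_\delta$ with its closure, an element of $\cal H$. The Brownian web originates in the work of Arratia \cite{A} and of T\'oth and Werner \cite{TW}. We use the description of Fontes, Isopi, Newman and Ravishankar.

\begin{thmA}[\cite{FINR}]
There is an $\cal H$-valued random variable $\W$, unique in law, with the following properties. Each deterministic $z\in\R^2$ is almost surely the starting point of exactly one path $W^z\in\W$. Finitely many such paths are coalescing standard Brownian motions. For each deterministic countable dense ${\cal D}\subset\R^2$, $\W$ is almost surely the closure of $\{W^z:z\in{\cal D}\}$.
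\end{thmA}

\paragraph{Main results: invariance principle in total variation}
Ferrari, Fontes and Wu \cite{FFW} proved that $X_\delta$ converges in distribution to $\W$. We ask how closely the two objects must be examined before they can be told apart.

Let $\Lambda_\eps=(\eps\Z\times\eps^2\Z)\cap[0,1]^2$. The \emph{exact record} of the tree at mesh $\eps$ is
\[
\big(\xi^z_\delta(t):\ z\in\Lambda_\eps,\ t\in\eps^2\Z\cap[z_2,1]\big).
\]
The \emph{rounded record} is obtained by replacing each entry $x$ by $\lfloor x/\eps\rfloor$. It tells on which side of each later grid point each path passes. The records of $\W$ are defined in the same way from the paths $W^z$. Let $\Dex(\delta,\eps)$ and $\Drd(\delta,\eps)$ be the total variation distances between the laws of the two exact records and of the two rounded records.

\begin{thm}\label{main}
Fix $\kappa\in(0,1)$, let $\eps=\delta^\kappa$ and let $\delta\to0$.
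\begin{itemize}
\item[(a)] If $\kappa<4/7$, then $\Drd(\delta,\eps)=\delta^{2+o(1)}\eps^{-7/2}$. If $\kappa>4/7$, then $\Drd(\delta,\eps)\to1$.
\item[(b)] If $\kappa<2/5$, then $\Dex(\delta,\eps)=\delta^{2+o(1)}\eps^{-5}$. If $\kappa>2/5$, then $\Dex(\delta,\eps)\to1$.
\end{itemize}
\end{thm}

The upper bounds are proved for an arbitrary finite set of grid points (Proposition~\ref{upper}). For a fixed number of paths at a fixed time we obtain the optimal order $\delta^2$ with no loss, uniformly in the starting positions (Proposition~\ref{local}). Matching the rounded records gives a quantitative form of the theorem of \cite{FFW}.

\begin{thm}\label{haus}
Let $\gamma>0$ and $\omega(t)=e^{-|t|}$. There are couplings of $X_\delta$ and $\W$ such that
\[
\P\big(d_{\cal H}(X_\delta,\W)\le\delta^{4/7-\gamma}\big)\to1,
\]
and the Prokhorov distance between their laws is at most $\delta^{4/9-\gamma}$ for small $\delta$. For $\omega(t)=(1+|t|)^{-1}$ the same holds with $8/17$ and $8/21$ in place of $4/7$ and $4/9$.
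\end{thm}

The second family of \cite{FFW}, $Y_\delta=X(\delta^{-1},(3\delta/2)^{1/3})$, is $X_{\delta'}$ with $\delta'=(3\delta/2)^{1/3}/\sqrt3$, so it is covered as well.

Two questions remain open. We have not removed the factor $\delta^{o(1)}$ from Theorem~\ref{main}. We also do not claim that the exponents of Theorem~\ref{haus} are optimal: a single path can be coupled within $O(\delta\log(1/\delta))$ \cite{KMT}, and Theorem~\ref{main} shows only that $4/7$ is the limit for couplings that match the records.

\paragraph{Background}
Since \cite{FFW}, weak convergence to the Brownian web has been proved for many models, among them drainage networks \cite{CDF}, the directed spanning forest \cite{CSST} and localized disturbance flows \cite{CLPZ}; see the survey \cite{SSS}. The Poisson tree on a cylinder is treated in \cite{CMT}, and finer topologies in \cite{F,CH}.

Less is known about rates. The closest work is that of Zong \cite{Z} on localized disturbance flows, a class that contains the flow of the walks $\xi_\delta^z$. It bounds the expected L\'evy distance between the flow maps at one fixed time by any power below $1/32$ of the size of the disturbances, and gives strong approximations of finitely many paths. It follows work of Khanin and Li on iterated monotone maps and of Dorogovtsev and Fomichov on Harris flows, both described in \cite[Section 1]{Z}. For a single Markov chain observed on a coarse time grid, total variation approximation by a diffusion was studied by Konakov, Mammen and Woerner \cite{KMW}. We know of no published total variation result for the Poisson tree, and of no published rate for the whole tree.

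Our starting point is a formula of Warren; for recent extensions see \cite{SU}. Let $\Omega_k=\{y\in\R^k:y_1\le\dots\le y_k\}$, and let $\Phi_t$ be the distribution function of $N(0,t)$.

\begin{thmB}[{\cite[Section 5]{W}}]
For $x,z\in\Omega_k$ and $t>0$,
\[
\P\big(W^{(x_i,0)}(t)\le z_i,\ 1\le i\le k\big)
=\det\big[\Phi_t(z_j-x_i)-\one\{i<j\}\big]_{i,j=1}^k .
\]
\end{thmB}

Put $\rho=\delta/\eps$, and let $N\approx\eps^{-3}$ be the number of grid cells. In Subsection~\ref{s1} we deduce from Theorem B that finitely many walks, run for time $\eps^2$, are within $O(\rho^2)$ of coalescing Brownian motions. Adding these errors over the cells suggests the bound $\rho^2N$ of Theorem~\ref{main}(b).

The main work is to replace $N$ by $\sqrt N$ for the rounded record. This record is not Markov, and the Markov chain of exact positions does not obey the better bound. In Subsection~\ref{s2} we interpolate between the two models, in the manner of Lindeberg, and prove an analogue of the finite energy property of percolation: an arbitrary local disturbance of coalescing Brownian motions cannot make an unlikely rounded record much more likely. The error due to a cell is then controlled by the influence of that cell. In Subsection~\ref{s3} the influences are summed by the orthogonality of Hoeffding's projections. Subsection~\ref{s4} contains the lower bounds, and Subsection~\ref{s5} the proof of Theorem~\ref{haus}.

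\section{Proofs}

\paragraph{Coalescing random walks}
Until the end of Subsection~\ref{s1} we take $\delta=1$. A point $(v,t)\in S$ sends every walk lying in $[v-r_0,v+r_0]$ just before time $t$ to $v$. Hence the walks preserve their order, and $k$ of them form a Markov process on $\Omega_k$. Call its kernel $A_t$, and let $B_t$ be the kernel of coalescing Brownian motions. For $k=1$ we write $p_t$ and $\bar p_t$. For a signed measure $\nu$, $\|\nu\|$ is the total mass of $|\nu|$.

One walk has jumps uniform on $[-r_0,r_0]$ at rate one. We need two classical facts about it, for $t\ge1$. Here $\varphi$ is the standard normal density.
\begin{itemize}
\item[(P1)] The law of $\xi_1^{(0,0)}(t)/\sqrt t$ is within $Ct^{-2}$, in norm, of the measure with density $\varphi+\frac3{40t}\varphi^{(4)}$.
\item[(P2)] $p_t(0,\cdot)$ is within $Ce^{-ct}$ of a probability measure with a $C^3$ density whose $j$th derivative has $L^1$ norm at most $Ct^{-j/2}$, for $j\le3$.
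\end{itemize}
For (P1), remove the atom $e^{-t}$ at the origin. The remainder has Fourier transform $e^{-t}(e^{t\chi(v/\sqrt t)}-1)$, where $\chi(v)=\sin(r_0v)/(r_0v)=1-v^2/2+3v^4/40+O(v^6)$. Its difference from $e^{-v^2/2}(1+3v^4/(40t))$, and the derivative of that difference, are $O(t^{-2})$ in $L^2$: use Taylor's formula for $|v|\le\sqrt t$, and the bounds $\chi\le1-c$ and $|\chi(u)|+|\chi'(u)|\le C/|u|$, $|u|\ge1$, elsewhere. Now apply $\|f\|_1\le C(\|\hat f\|_2+\|\hat f'\|_2)$.

For (P2), condition on at least $\max(t/2,12)$ jumps and split them into three nearly equal sets. The sum of each set has a symmetric unimodal density bounded by $Ct^{-1/2}$, whose derivative therefore has $L^1$ norm at most $Ct^{-1/2}$.

The distance $\Delta_t$ between two walks is a Markov process absorbed at $0$. From $x>0$ it jumps
\begin{equation}\label{gap}
\mbox{to $0$ at rate }\lambda_0(2r_0-x)^+,\qquad
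\mbox{into $dy$ at rate }2\lambda_0\one\{y>r_0,\ |y-x|\le r_0\}\,dy .
\end{equation}
The total rate is at least one. Put $J=(0,2r_0]$ and $q_x(t)=\P_x(\Delta_t\in J)$. From any point of $J$, absorption occurs within unit time, in at most two jumps, with probability bounded below. So the expected time spent in $J$ is bounded uniformly in the starting point. Above $2r_0$ the process is a symmetric random walk, whose running maximum has mean at most $C\sqrt t$. Therefore
\begin{equation}\label{occ}
\int_0^\infty\!\!\int_0^tq_x(s)\,ds\,dx\le C\int_0^\infty\P_x(\Delta\mbox{ enters $J$ by time }t)\,dx\le C\sqrt{1+t}.
\end{equation}

\subsection{Finitely many paths: a local limit theorem}\label{s1}

Let ${\cal A}_k$ be the space of bounded Borel functions on $\R^k$ which, as functions of any two coordinates with the others frozen, satisfy
\begin{equation}\label{rel}
f(a,b)+f(b,a)=f(a,a)+f(b,b).
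\end{equation}
Equivalently, $f(a,b)$ is the sum of an antisymmetric function, a function of $a$ and a function of $b$. Hence $p^{\otimes k}$ preserves ${\cal A}_k$ for every Markov kernel $p$ on $\R$. Also, if $f\in{\cal A}_k$ is $C^2$ and $i\ne j$, then
\begin{equation}\label{wall}
\partial_i\partial_jf(y)=0\quad\mbox{when }y_i=y_j.
\end{equation}

\begin{lemma}\label{ext}
Every bounded Borel function $G$ on $\Omega_k$ has an extension $\tilde G\in{\cal A}_k$ with $\|\tilde G\|_\infty\le C_k\|G\|_\infty$, and $B_tG=\bar p_t^{\otimes k}\tilde G$ on $\Omega_k$. In particular $B_tG$ extends to a smooth function on $\R^k$ whose derivatives of order $M$ are bounded by $C_{k,M}t^{-M/2}\|G\|_\infty$.
\end{lemma}

\begin{proof}
For $z\in\Omega_k$ let $f_z(y)=\det[\one\{y_i\le z_j\}-\one\{i<j\}]$. A determinant is bilinear and alternating in any two rows, so $f_z\in{\cal A}_k$. On $\Omega_k$ we have $f_z(y)=\prod_i\one\{y_i\le z_i\}$. Indeed, if $y_i\le z_i$ for all $i$, the matrix is triangular with unit diagonal. If $y_l>z_l$, all entries with $i\ge l\ge j$ vanish, and the matrix is singular.

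Let $\Sigma\subset\R$ have $n$ elements, and let ${\cal A}(\Sigma)$ be the space of functions on $\Sigma^k$ satisfying (\ref{rel}). The products above, with $z\in\Omega_k\cap\Sigma^k$, form a basis of the functions on $\Omega_k\cap\Sigma^k$. So restriction from ${\cal A}(\Sigma)$ to $\Omega_k\cap\Sigma^k$ is onto.

Fix $o\in\Sigma$. A function $f\in{\cal A}(\Sigma)$ is the sum of its mixed differences
\[
f^I(y_I)=\sum_{I'\subset I}(-1)^{|I\setminus I'|}f(y_{I'},o),\qquad I\subset\{1,\dots,k\},
\]
where the coordinates outside $I'$ are set equal to $o$. Each $f^I$ vanishes when one of its arguments is $o$, and is antisymmetric by (\ref{rel}). Thus
\[
\dim{\cal A}(\Sigma)\le\sum_j\binom kj\binom{n-1}j=\binom{n+k-1}k=|\Omega_k\cap\Sigma^k|,
\]
and restriction is a bijection.

Define $\tilde G(y)$ by inverting this bijection for any $\Sigma$ containing the coordinates of $y$. By uniqueness the choice of $\Sigma$ does not matter. Moreover $\tilde G(y)$ is a linear combination of the values $G(y_{i_1},\dots,y_{i_k})$, with coefficients depending only on the order pattern of $y$. This gives measurability and the bound. It also shows that $G\mapsto\bar p_t^{\otimes k}\tilde G(x)$ is a finite signed measure on $\Omega_k$. By Theorem B it agrees with $B_t(x,\cdot)$ on the sets $\{y:y_i\le z_i\ \forall i\}$, $z\in\Omega_k$. These sets form a generating $\pi$-system that exhausts $\Omega_k$, so the two measures coincide.
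\end{proof}

\begin{prop}\label{local}
For all $x\in\Omega_k$ and $t\ge0$, $\ \|A_t(x,\cdot)-B_t(x,\cdot)\|\le C_k/(1+t)$.
\end{prop}

By (P1), the order $1/t$ is optimal already for $k=1$.

\begin{proof}
Let $|G|\le1$ and $u_s=p_s^{\otimes k}\tilde G\in{\cal A}_k$. Let $\cal L$ and ${\cal L}_0$ be the (bounded) generators of $k$ coalescing and $k$ independent walks. Then
\[
A_tG(x)-u_t(x)=\int_0^tA_{t-s}\big[({\cal L}-{\cal L}_0)u_s\big](x)\,ds .
\]
With $f_i=(v-y_i)\one\{|v-y_i|\le r_0\}$ and $f=(f_1,\dots,f_k)$, we have
\[
({\cal L}-{\cal L}_0)u(y)=\lambda_0\int\Big[u(y+f)-u(y)-\sum_i\big(u(y+f_ie_i)-u(y)\big)\Big]dv .
\]
Let $u\in{\cal A}_k$. If no difference $y_j-y_i$ lies in $J$, then all coordinates moved by a given $v$ have the same value $a$. By (\ref{rel}), $u$ is affine on the cube where these coordinates range over $\{a,v\}$, so the integrand vanishes.

For general $y$, suppose that the third derivatives of $u$ are bounded by $M_3$. The integrand is then $\sum_{i<j}f_if_j\partial_i\partial_ju(y)+O(M_3)$. Since $f_if_j\ne0$ forces $|y_i-y_j|\le2r_0$, this is $O(M_3)$ by (\ref{wall}). By (P2), for $s\ge1$ the function $u_s$ is uniformly within $Ce^{-cs}$ of an element of ${\cal A}_k$ with $M_3\le Cs^{-3/2}$. Comparing $u_t$ with $B_tG$ by (P1) and Lemma~\ref{ext}, we get
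\begin{equation}\label{duh}
\|A_t(x,\cdot)-B_t(x,\cdot)\|\le\frac{C_k}{1+t}+C_k\int_0^t\frac{\sup_yq_y(t-s)}{(1+s)^{3/2}}\,ds .
\end{equation}

It remains to show that $q_x(t)\le C/(1+t)$. Suppose that for some $\nu\ge0$
\begin{equation}\label{anti}
\P_x(\Delta_t>0,\ |\Delta_t-y|\le r_0)\le C(1+t)^{-\nu}\quad\mbox{for all }x,y,t.
\end{equation}
Decompose at the last jump and use (\ref{gap}). The law of $\Delta_t$ on $(0,\infty)$ consists of an atom of mass at most $e^{-t}$ and a part with density at most
$C\int_0^te^{-(t-s)}(1+s)^{-\nu}ds\le C(1+t)^{-\nu}$.
For $t\ge1$ and $s\le t/2$, the Markov property at time $t-s$ now gives
\[
q_x(t)\le e^{-t/2}+Ct^{-\nu}\int_0^\infty q_y(s)\,dy .
\]
Averaging over $s\in[0,t/2]$ and using (\ref{occ}), we find $q_x(t)\le C(1+t)^{-\nu-1/2}$.

Now (\ref{anti}) is trivial for $\nu=0$. So $q_x(t)\le C(1+t)^{-1/2}$, and the left side of (\ref{duh}) is at most $C_k(1+t)^{-1/2}$. The distance between two coalescing Brownian motions has density at most $Ct^{-1/2}$ on $(0,\infty)$, so (\ref{anti}) holds with $\nu=1/2$. Hence $q_x(t)\le C/(1+t)$.
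\end{proof}

\subsection{An interpolation between the tree and the web}\label{s2}

We now rescale so that the grid is $\Z^2$. The walks become $\xi_\rho^z$, with $\rho=\delta/\eps$. Let $Z\subset\Z^2$ be finite and let $T\ge\max_{z\in Z}z_2$ be an integer. Record the paths from $Z$ at all integer times up to $T$, and define $\Dex$ and $\Drd$ as before. Let $V$ be the number of \emph{visited cells}, that is, of distinct pairs (rounded position, time) in the record.

\begin{prop}\label{upper}
For each $\gamma>0$ there is $C_\gamma$ such that, for all $\rho\in(0,1]$, $Z$, $T$ and $N\ge1$,
\[
\Drd\le C_\gamma\rho^{2-\gamma}\sqrt N+\P_\W(V>N),\qquad
\Dex\le C_\gamma\rho^{2-\gamma}N+\P_\W(V>N),
\]
where $\P_\W$ is the law of the Brownian web.
\end{prop}

The proof occupies this subsection and the next. We may assume that $\gamma<1/2$, that $\rho$ is small and that $N\le\rho^{-4}$. We may also assume that the earliest starting time is $0$ and that $|Z|,T\le N$, since otherwise $V>N$ surely. Constants may depend on $\gamma$. A quantity is \emph{negligible} if it is $O(\rho^M)$ for every $M$. Put
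\begin{gather*}
b=1/\lceil\rho^{-\gamma/7}\rceil,\qquad \tau=b^2,\qquad \ell=\log(1/\rho),\qquad \beta=b\ell,\\
a=\sqrt b,\qquad m=\lceil b^{-1/4}\rceil,\qquad h=m\tau,\qquad \eta=\rho^2/\tau .
\end{gather*}
Note that $\Z\subset\tau\Z$, $h=o(1)$ and $m\beta=o(a)$.

For $\theta\in[0,1]$ we define a Markov chain with time set $\tau\Z$ and filtration $(\F_t)$. Its state at time $t$ lists the positions of the labels $z\in Z$ with $z_2\le t$; label $z$ is born at $z_1$ at time $z_2$. A \emph{particle} is an occupied position. A \emph{cluster} is a maximal set of particles with consecutive distances at most $3\beta$.

The kernel $A'$ moves a cluster as follows. Run the walks $\xi_\rho$ from its particles for time $\tau$. If none of them strays more than $\beta$ from its starting point, keep the result; otherwise leave the cluster where it was. Define $B'$ in the same way from coalescing Brownian motions. In one step of the chain, the clusters move independently with kernel $(1-\theta)B'+\theta A'$. Call the resulting kernel $H_\theta$. It preserves order and equalities, and moves each particle by at most $\beta$.

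A given walk or Brownian motion strays with probability at most $Ce^{-c\ell^2}$, by Bernstein's inequality. Until this happens, walks of different clusters use disjoint parts of the Poisson process, and Brownian motions of different clusters do not meet. Hence the records of the chains with $\theta=1$ and $\theta=0$ are at negligible distance from those of the tree and of the web. By Proposition~\ref{local} and scaling, we also have the following.
\begin{itemize}
\item[(H)] In any state, the joint law after one step of any $k$ given particles is within $C_k\eta$ of their law under $B_\tau$.
\end{itemize}

\begin{lemma}\label{sparse}
There is $K=K(\gamma)$ such that, for every $\theta$, with probability at least $1-\rho^{20}$ no interval of length $a$ contains more than $K$ particles at any time $t\in\tau\Z\cap[0,T]$.
\end{lemma}

\begin{proof}
Let $n$ be a large even integer. Let $E_t$ be the event that each interval $I=[ia,(i+1)a)$, $i\in\Z$, contains fewer than $2n$ particles at time $t$. Put $t_0=\lfloor t\rfloor-1$. There are at most $\rho^{-5}$ times $t$, so it suffices to prove that $\P(E_t^c\mid\F_{t_0})\le\rho^{25}$ on $E_{t_0}$, and to take $K=4n$.

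The increments of a label are bounded by $\beta$ and have negligible conditional means. By Azuma's inequality we may discard the event that some label travels more than $\ell^2$ during $[t_0,t]$. Then at most $\rho^{-5}$ intervals $I$ can be reached. If $E_t$ fails, one of them contains $n$ distinct particles which either all descend from particles of time $t_0$, or all descend from labels born at time $t_0+1$. For given $I$, the number of choices of the $n$ ancestors is at most $(C\ell^2/a)^n$ in the first case, by $E_{t_0}$, and at most $(C\ell^2)^n$ in the second.

Fix the ancestors, and start independent Brownian motions $\zeta_1,\dots,\zeta_n$ from them, numbered from left to right. By (H) we can couple step by step so that, while the $n$ descendants stay distinct, their increments equal those of the $\zeta_i$ except with conditional probability $C\eta$ at each step. The probability of $n$ or more exceptional steps is at most $(C\eta/\tau)^n\le C\rho^n$. Outside a negligible event, no $\zeta_i$ strays more than $\beta$ during a step. Recall that $\beta=o(a)$. So, up to probability $C\rho^n$, if the descendants are distinct and lie in $I$ at time $t$, then every $\zeta_i(t)$ is within $a$ of $I$, and $\zeta_{i+1}-\zeta_i>-a$ up to time $t$.

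In the first case the elapsed time is at least one. For a pair $(\zeta_i,\zeta_{i+1})$, the resulting condition on the sum has probability at most $Ca$. The condition on the difference is independent of it and has probability at most $Ca^2$, by the reflection principle. Using $n/2$ disjoint pairs gives $Ca^{3n/2}$. In the second case all the $\zeta_i$ but at most one start at distance at least $1/3$ from $I$, which gives $Ca^{n-1}$ whatever the elapsed time. Both bounds exceed $\rho^n$. Up to a negligible term, $\P(E_t^c\mid\F_{t_0})$ is therefore at most $C\rho^{-5}\ell^{2n}(a^{n/2}+a^{n-1})$, which is small enough if $n$ is large.
\end{proof}

The next lemma concerns $k\ge0$ coalescing Brownian motions on the time interval $[-h,h]$, started from a point of $\Omega_k$. We allow one deterministic \emph{mark} $(w,t_*)$, with $t_*\in\tau\Z\cap(-h,h]$. At time $t_*$ we note the number $\sigma$ of coordinates smaller than $w$. The mark may also be a birth, in which case a new coordinate equal to $w$ is inserted in place $\sigma+1$. The \emph{output} consists of $\sigma$, if there is a mark, and of the positions at time $h$. Let $\mu$ be its law.

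A \emph{disturbance} is a Markov kernel $Q$ that preserves order and equalities and moves each coordinate by at most $\beta$. Let $\mu^Q$ be the law of the output when the evolution from time $0$ to time $\tau$ is replaced by $Q$. A mark at time $0$ precedes $Q$, and a mark at time $\tau$ follows it.

\begin{lemma}[Finite energy]\label{energy}
There is $C=C(k,\gamma)$ such that, for every starting point, mark and disturbance, and every function $0\le G\le1$ of the output,
\[
\mu^Q(G)\le C\ell^C\mu(G)+C\rho^2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: choice of a window.} If there is no mark, or if $|t_*|>\sqrt m\,\tau$, put $v=2\tau$ and $v'=\sqrt m\,\tau$. Otherwise put $v=2\sqrt m\,\tau$ and $v'=h$. In both cases $v'/v=\sqrt m/2$. The two evolutions use the same kernels outside $[-v',v']$. By conditioning at time $-v'$ and averaging $G$ over the evolution after $v'$, we may assume that the time interval is $[-v',v']$, and that the mark is absent or has $|t_*|\le v/2$. We treat the case with a mark. If there is none, take $j=0$ below and ignore $\sigma$ and $w$.

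Let $Y$ be the state at time $-v$, and let $\Theta(y)$ be the undisturbed expectation of $G$ given $Y=y$. Thus $\mu(G)=\E\,\Theta(Y)$. Let $\psi_\sigma=B_{v'-v}G(\sigma,\cdot)$, extended as in Lemma~\ref{ext}. Put $\beta'=\ell\sqrt v\ge\beta$.

Let $\pi$ be a partition of $\{1,\dots,k\}$ into consecutive classes, and let $\sigma$ be the total size of its first $j$ classes. Let $\Gamma_{\pi,j}$ be the event that $\pi$ is the partition of $Y$ into equal coordinates, that class $j$ lies at or to the left of $w+3\beta'$, and that class $j+1$ lies at or to the right of $w-3\beta'$. Conditions on classes that do not exist are void. For $y\in\R^k$, let $y^+$ be $y$ with $w$ inserted in place $\sigma+1$ if the mark is a birth, and $y^+=y$ otherwise. Let $E$ be the linear space of vectors constant on each class, the new coordinate forming a class by itself. Define
\[
\Psi_{\pi,j}=\sup\{|\psi_\sigma(y)|:\ y\in E,\ |y-Y^+|_\infty\le3\beta'\}.
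\]
Outside a negligible event, no coordinate of the disturbed system moves more than $3\beta'$ during $[-v,v]$. Equal coordinates stay equal. Hence, up to a negligible term,
\begin{equation}\label{e1}
\mu^Q(G)\le\sum_{\pi,j}\E[\Psi_{\pi,j};\Gamma_{\pi,j}].
\end{equation}

\emph{Step 2: extrapolation from separated particles.} Fix $\pi$ and $j$. Let $u\in\R^k$ equal $10\beta'(i-j-\frac12)$ on class $i$. On $\Gamma_{\pi,j}$, the classes of $Y+u$ and the point $w$ are at mutual distances at least $2\beta'$, and exactly $j$ classes lie to the left of $w$. Start the undisturbed system from $Y+u$ at time $-v$. If each particle stays at distance less than $\beta'$ from its starting point until time $v$, then no two meet and the mark reads $\sigma$. Each particle runs for a time between $v/2$ and $2v$. On this event, therefore, the law at time $v$ dominates a constant times the uniform law on the cube
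\[
U=\{y\in E:|y-(Y+u)^+|_\infty\le\sqrt v\}.
\]
Points of $U$ are ordered, so $\psi_\sigma\ge0$ on $U$. It follows that the average of $|\psi_\sigma|$ over $U$ is at most $C\,\Theta(Y+u)$.

Let $U'$ be the concentric cube in $E$ with half-side $(10k+10)\beta'$. It contains the set in the definition of $\Psi_{\pi,j}$. Let $P$ be the Taylor polynomial of $\psi_\sigma$ of degree $M-1$ at its centre. By Lemma~\ref{ext},
\[
\sup_{U'}|\psi_\sigma-P|\le C(\beta'/\sqrt{v'})^M\le C(\ell m^{-1/4})^M .
\]
By equivalence of norms on polynomials and scaling, $\sup_{U'}|P|$ is at most $C\ell^M$ times the average of $|P|$ over $U$. Choose $M=M(\gamma)$ so that $(\ell^2m^{-1/4})^M\le\rho^2$. We obtain
\begin{equation}\label{e2}
\Psi_{\pi,j}\le C\ell^M\,\Theta(Y+u)+C\rho^2\quad\mbox{on }\Gamma_{\pi,j}.
\end{equation}

\emph{Step 3: the cost of separating the particles.} Build the system on $[-v',-v]$ from $k$ independent Brownian motions, merged particles following the one of lowest index. Add to the $l$th of these a constant drift with total displacement $u_l$. Suppose that the original partition at time $-v$ is $\pi$. Each class receives a common drift, so its internal evolution is only translated. The drifts increase from left to right, so different classes still do not meet. Hence the new state at time $-v$ is $Y+u$.

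The squared Cameron--Martin norm of the drift is at most $C\beta'^2/v'\le C\ell^2m^{-1/2}$. So the density of the drifted law exceeds $2$ only on an event of negligible drifted probability. Up to a negligible term,
\[
\E[\Theta(Y+u);\Gamma_{\pi,j}]\le2\,\E\,\Theta(Y)=2\mu(G).
\]
Together with (\ref{e1}) and (\ref{e2}), this proves the lemma.
\end{proof}

\subsection{Summing the errors: proof of Proposition \ref{upper}}\label{s3}

Let $0\le F\le1$ be a function of the exact or of the rounded record that vanishes on $\{V>N\}$. Since $b^{-7}\le C\rho^{-\gamma}$, it suffices to show that, for all $\theta$,
\begin{equation}\label{goal}
\Big|\frac d{d\theta}\E_\theta F\Big|\le Cb^{-7}\rho^2N
\quad\mbox{or}\quad
\Big|\frac d{d\theta}\E_\theta F\Big|\le Cb^{-7}\rho^2\sqrt N,
\end{equation}
respectively. Indeed, we may then take for $F$ the indicator of $E\cap\{V\le N\}$, for any set $E$ of records, and bound the excess of the web probability of $E$ over its tree probability.

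The function $\E_\theta F$ is a polynomial in $\theta$. Its derivative is $\sum_sD_s$, where $s$ runs over $\tau\Z\cap[0,T)$ and $D_s$ is the integral of $F$ when the kernel of the step from $s$ to $s+\tau$ is replaced by $\dot H_\theta=dH_\theta/d\theta$. This signed kernel is a sum over clusters, in each term of which one cluster is moved by $A'-B'$. It has total mass zero and norm at most $2|Z|$. If every cluster has at most $K+1$ particles, its norm is at most $C\eta$ times the number of particles.

Let ${\cal G}_t\in\F_t$ be the event that, up to time $t$, the conclusion of Lemma~\ref{sparse} holds and at most $N$ cells are visited. On ${\cal G}_t$, the number $n_t$ of particles is at most $C/a$ times the number of cells visited at time $\lfloor t\rfloor$. Hence, surely,
\begin{equation}\label{count}
\sum_{t\in\tau\Z,\ t\le T}n_t\one_{{\cal G}_t}\le\frac{CN}{a\tau}=Cb^{-5/2}N.
\end{equation}
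Once more than $N$ cells have been visited, $F=0$ whatever happens later. So for any $t\le s$ the part of $D_s$ coming from ${\cal G}_t^c$ is at most $2|Z|\rho^{20}$ in absolute value. These parts add up to $O(\rho^{11})$, and we ignore them.

\paragraph{Exact records}
On ${\cal G}_s$ each cluster has at most $K$ particles, because $3K\beta<a$. Thus $|D_s|\le C\eta\,\E_\theta[n_s;{\cal G}_s]$, and (\ref{count}) gives the first bound in (\ref{goal}).

\paragraph{Rounded records}
Fix $s$, condition on $\F_{s-h}$, and assume ${\cal G}_{s-h}$. The interval $(s-h,s+h]$ contains at most one integer $t_*$. Take the particles of time $s-h$ together with the sites of the births at time $t_*$, and split them into \emph{groups}: maximal sets with consecutive distances at most $10m\beta$.

A particle moves at most $2m\beta$ during $[s-h,s+h]$. So different groups never share a cluster in this interval, and they evolve independently. Since $m\beta=o(a)$, a group has at most $K$ particles, at most one birth site, and diameter $o(1)$. Let $w$ be an integer nearest to the group. The rounded positions of its particles at time $t_*$ are determined by the number of them lying to the left of $w$. After a time shift by $s$, each group $g$ therefore has an output $O_g$ of the kind considered in Lemma~\ref{energy}.

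Let ${\cal M}_t=\E_\theta[F\mid\F_t]$. Because $F$ depends only on the rounded record, ${\cal M}_{s+h}$ is a function of the history up to time $s-h$ and of the outputs. The transition kernels define this function for all values of the outputs. Let $G_g(O_g)$ be the average of ${\cal M}_{s+h}-{\cal M}_{s-h}$ over all outputs but $O_g$, so that $|G_g|\le1$. By independence, these are the projections of ${\cal M}_{s+h}-{\cal M}_{s-h}$ on mutually orthogonal subspaces. Hence
\begin{equation}\label{orth}
\E_\theta\sum_s\one_{{\cal G}_{s-h}}\sum_gG_g(O_g)^2\le\sum_s\E_\theta({\cal M}_{s+h}-{\cal M}_{s-h})^2\le2m.
\end{equation}

Let $\nu_g$ be the signed law of $O_g$ when the step of the group at time $s$ is replaced by its $\theta$-derivative. It has total mass zero. By the product rule, the conditional value of $D_s$ is $\sum_g\nu_g(G_g)$.

For a single group we have $|\dot H_\theta|\le C\eta\,Q$ for some disturbance $Q$. By (H), replacing the other $2m-1$ steps by $B_\tau$ changes $\nu_g$ by at most $Cm\eta^2$. Also by (H), the true law of $O_g$ is within $Cm\eta$ of the Brownian law $\mu$. Lemma~\ref{energy} and $\rho^2\le\eta$ now give
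\begin{equation}\label{infl}
|\nu_g(G_g)|\le C\eta\,\mu^Q(|G_g|)+Cm\eta^2
\le C\ell^C\eta\Big(\E_\theta\big[|G_g(O_g)|\,\big|\,\F_{s-h}\big]+m\eta\Big).
\end{equation}

By (\ref{count}), the number of pairs $(s,g)$ for which ${\cal G}_{s-h}$ holds is at most $Cb^{-5/2}N+2m|Z|$. Call this bound $N'$; then $N'\le Cb^{-5/2}N$. Sum (\ref{infl}), and use the Cauchy--Schwarz inequality and (\ref{orth}):
\[
\sum_s|D_s|\le C\ell^C\big(\eta\sqrt{mN'}+m\eta^2N'\big)\le Cb^{-7}\big(\rho^2\sqrt N+\rho^4N\big).
\]
Since $N\le\rho^{-4}$, we have $\rho^4N\le\rho^2\sqrt N$. This proves (\ref{goal}) and Proposition~\ref{upper}. \qed

\subsection{Lower bounds and proof of Theorem \ref{main}}\label{s4}

Now $\rho=\delta^{1-\kappa}$, $Z$ is the rescaled grid $\Lambda_\eps$, and $T=\lfloor\eps^{-2}\rfloor$. Outside a negligible event, no Brownian path from $Z$ moves more than $\ell/\eps$ by time $T$, and then $V\le C\ell\eps^{-3}$. Proposition~\ref{upper} gives both upper bounds.

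For the lower bounds, take the points $z\in Z$ such that $z_1$ is a multiple of $\lceil4\ell\rceil$, $z_2<T$ and $z'=z+(1,0)\in Z$. Their number $n$ is of order $\eps^{-3}/\ell$. Follow the paths from $z$ and $z'$ for one unit of time. Different rows are independent, and pairs in the same row do not interact unless a path strays more than $\ell$. So in both models the $n$ pairs are i.i.d., up to a negligible error in total variation.

For (a), count the $z$ whose path has rounded position $z_1$ at time $z_2+1$. The success probability is $p=\int_0^1\varphi$ for the web. By (P1) it is $p+\varpi$ for the tree, where
\[
\varpi=\tfrac3{40}\rho^2\big(\varphi'''(1)-\varphi'''(0)\big)+O(\rho^4)=\tfrac3{20}\varphi(1)\rho^2+O(\rho^4).
\]
The distance between ${\rm Bin}(n,p)$ and ${\rm Bin}(n,p+\varpi)$ is at least $c\min(1,\varpi\sqrt n)$, because $p'\mapsto\P({\rm Bin}(n,p')\ge np)$ is increasing, with derivative at least $c\sqrt n$ on $[p,p+n^{-1/2}]$. By Chebyshev's inequality the distance tends to one if $\varpi\sqrt n\to\infty$. Since $\varpi\sqrt n=\delta^{2+o(1)}\eps^{-7/2}$, (a) follows.

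For (b), consider the event that the distance between the paths from $z$ and $z'$ at time $z_2+1$ lies in $(0,r_0\rho]$. For the tree it has probability zero, by (\ref{gap}). For the web it has probability at least $c\rho^2$, by the reflection principle. Up to a negligible term, $\Dex\ge1-(1-c\rho^2)^n$. Since $\rho^2n=\delta^{2+o(1)}\eps^{-5}$, (b) follows. \qed

\subsection{From the grid to the whole tree: proof of Theorem \ref{haus}}\label{s5}

We return to macroscopic units, with $\eps=\delta^\kappa$, $\rho=\delta/\eps$ and $\ell=\log(1/\rho)$. Put $R=\ell^2$ for the weight $e^{-|t|}$, and $R=1/\eps$ for the weight $(1+|t|)^{-1}$. In both cases $\omega(R)\le\eps$. Put $L=\ell\sqrt R$, and let $Z$ be the set of points of the grid $\eps\Z\times\eps^2\Z$ in $[-2L,2L]\times[-R-1,R+1]$.

Closures do not affect Hausdorff distances, and interpolation moves a walk by at most $r_0\delta$. It is therefore enough to compare the families $\{\xi_\delta^s:s\in S\}$ and $\{W^z:z\in{\cal D}\}$, where $\cal D$ is countable, dense and contains the grid. Outside a negligible event, the following hold in both models.
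\begin{itemize}
\item[(i)] No path from $Z$ moves more than $L/4$ before time $R+1$, and each walk from $Z$ makes its first jump within time $\eps^2$.
\item[(ii)] A path that is in $[-3L,3L]$ at a time $t\in[-R,R+1]$ moves at most $C\eps\ell^3$ during $[t,t+3\eps^2\ell^2]$.
\item[(iii)] Let $t\in[-R,R+1]$ be a grid time. If a path $f$ of the family starts by time $t-\eps^2$ and $|f(t)|\le2L$, then by time $t+2\eps^2\ell^2$ it has merged with the path from a grid point $z$ such that $z_2\ge t$ and $|z_1-f(z_2)|\le\eps$.
\end{itemize}
Property (i) follows from exponential tail bounds and a union bound. So does (ii) for paths from grid points; any other path is trapped between two of these, since paths do not cross.

To see (iii), consider at each grid time the two adjacent grid points that enclose $f$. Given the past, their paths merge within time $\eps^2$ with probability at least $c$; for the tree this uses Proposition~\ref{local}. In that case $f$ merges with them. So a given path fails $\lceil\ell^2\rceil$ times in a row with negligible conditional probability. It remains to note that the expected number of distinct positions $f(t)$ concerned is polynomial in $1/\delta$. For the tree, these positions are more than $r_0\delta$ apart. For the web, they have intensity $(\pi\eps^2)^{-1/2}$ \cite{A,SSS}.

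By (i), we may apply Proposition~\ref{upper} with $N=C\eps^{-3}RL$ to the records up to time $R+1$. It gives a coupling of the two models in which the rounded records agree except with probability
\begin{equation}\label{fail}
\delta^{2+o(1)}\eps^{-7/2}R^{3/4}.
\end{equation}
Assume that they agree and that (i)--(iii) hold. We claim that $d_{\cal H}(X_\delta,\W)\le C\eps\ell^3$. Let $f$ belong to one of the two families, and put $t_1=t_f\vee(-R)$.

If $t_1>R$, the other family has paths that start after time $R$ at positions arbitrarily near $f(t_1)$. Such paths are within $C\eps$ of $f$.

If $t_1\le R$ and $f(t_1)>L$, take a path of the other family that starts to the right of $L$ at a time in $[t_1,t_1+\eps]$. By (i), the path from a grid point next to $(L/2,-R-\frac12)$ stays in $[L/5,L]$, in either model. So both paths stay to the right of $L/5$ during $[-R,R]$, and their distance is at most $C\eps$. The case $f(t_1)<-L$ is symmetric.

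If $t_1\le R$ and $|f(t_1)|\le L$, apply (iii) at a grid time in $[t_1+\eps^2,t_1+2\eps^2]$. By (ii), the resulting point $z$ is in $Z$, and $f$ is within $C\eps\ell^3$ of the path from $z$ in its own model. The paths $\xi_\delta^z$ and $W^z$ differ by at most $\eps$ at grid times up to $R+1$, so their distance is at most $C\eps\ell^3$, again by (ii). Finally, $W^z$ belongs to the web, and by (i) $\xi^z_\delta$ is within $C\eps$ of the tree path from $\alpha(z)$. This proves the claim.

For $R=\ell^2$, the probability (\ref{fail}) is $\delta^{2-7\kappa/2+o(1)}$. It tends to zero if $\kappa<4/7$, and it is eventually smaller than $\eps$ if $\kappa<4/9$. For $R=1/\eps$ it is $\delta^{2-17\kappa/4+o(1)}$, and the corresponding conditions are $\kappa<8/17$ and $\kappa<8/21$. Taking $\kappa$ close to these values proves Theorem~\ref{haus}. \qed

\end{document}
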